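\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\wt}{\widetilde}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[The cohomology of subspace arrangements]
{Subspace arrangements over finite fields:\\ A direct computation of the cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orner and Ekedahl expressed the $\ell$-adic cohomology of a subspace
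arrangement over a finite field, together with its Frobenius action, in terms
of the intersection semilattice. We give a short proof of their formulas. The
isomorphism is written down as a cup product with powers of the hyperplane
class, and the five lemma reduces its bijectivity to the case of one subspace.
No resolutions, spectral sequences or weights are used. The argument works over
any field and with integral coefficients.
\end{abstract}
\maketitle

\section{Introduction}

Our purpose is to give a simple proof of the theorems of Bj\"orner and Ekedahl
\cite{BE} on the cohomology of subspace arrangements. We first recall the
setting and the statements.

Let $Y$ be a variety over $\F_q$, possibly reducible, and let $\ell$ be a prime
not dividing $q$. By Grothendieck's trace formula the zeta function of $Y$ is
an alternating product of the polynomials
$$
P_i(t)=\det\left(1-tF\mid H^i_c(Y,\Q_\ell)\right),
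$$
where $F$ is the Frobenius map. (For projective $Y$ the subscript $c$ can be
dropped.) Counting points determines only this product. For a subspace
arrangement the individual factors have a combinatorial description.

Let $\Aa$ be a finite, nonempty set of proper subspaces of projective or affine
$n$-space, the largest of which has dimension $d$. Let $P$ be the poset of
nonempty intersections of one or more members of $\Aa$, ordered by reverse
inclusion. Write $\beta^{\ge j}_i$ for the $i$-th rational Betti number of the
order complex of $\{x\in P\mid \dim x\ge j\}$.

\begin{Thm}[\cite{BE}]\label{one}
If $\Aa$ is a projective arrangement over $\F_q$, then its union has
$$
P_i(t)=\prod_{j=0}^d\left(1-q^jt\right)^{\beta^{\ge j}_{i-2j}}.
$$
\end{Thm}

For the affine case, let $\beta^{\oplus j}_i$ be the sum, over the
$j$-dimensional $x\in P$, of the $i$-th reduced rational Betti numbers of the
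order complexes of $\{y\in P\mid y<x\}$.

\begin{Thm}[\cite{BE}]\label{two}
If $\Aa$ is an arrangement in affine $n$-space over $\F_q$, then its complement
has $P_{2n}(t)=1-q^nt$ and, for $i\ne 2n$,
$$
P_i(t)=\prod_{j=0}^d\left(1-q^jt\right)^{\beta^{\oplus j}_{i-2j-2}}.
$$
\end{Thm}

Behind these formulas are canonical Frobenius-equivariant decompositions of the
cohomology groups \cite[Theorems 4.8 and 4.9]{BE}, all of which we prove. They
are analogues of topological results of Goresky and MacPherson \cite{GM} and of
Ziegler and \v{Z}ivaljevi\'c \cite{ZZ}. \'Etale versions without the Frobenius
action are due to Yan \cite{Ya}.

The proof in \cite{BE} resolves the constant sheaf, forms the Mayer--Vietoris
spectral sequence and evaluates its $E_2$-term as a derived inverse limit. It
then uses weights to show degeneration, and Frobenius eigenspaces to split the
resulting filtration. Petersen \cite[Section 3]{Pe} obtains Theorem~\ref{two}
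quickly from his spectral sequence for stratified spaces, again by a resolution
and a weight argument. Deligne, Goresky and MacPherson \cite{DGM} decompose the
cohomology of an affine complement by sheaf theory, and Chatzistamatiou
\cite{Ch} does so Galois-equivariantly, using Voevodsky's motives and an
auxiliary transverse arrangement. For complex projective arrangements Schultz
\cite{Sc} builds an explicit isomorphism from generic systems of vectors, and
verifies it by comparing spectral sequences.

We proceed as follows. Sending a point of $\PP^n$ to the smallest intersection
containing it is a continuous map to a finite space, so cohomology classes of
the poset can be pulled back. The $j$-th power of the hyperplane class lifts
uniquely to a class supported away from the intersections of dimension less than
$j$. The product of these two kinds of classes is the desired isomorphism.
Checking this comes down, by the five lemma, to knowing the cohomology of a
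projective space. As no choices are made, equivariance is automatic. In
particular the proof is valid over any field and with $\Z_\ell$-coefficients, a
strengthening announced in \cite{BE} and found for affine complements in
\cite{Ch}.

Several ingredients are borrowed. The intersection poset is treated as a
topological space in \cite{DGM} and \cite{Sc}, and its comparison with the order
complex is due to McCord \cite{Mc}. Cochains supported away from the smaller
strata occur in Petersen's treatment of real arrangements \cite{Pe}. Our passage
from projective to affine arrangements is the one sketched in
\cite[Section 2]{Sc}, a form of homotopy complementation \cite{BW}. The overall
pattern is that of the usual proof of the Leray--Hirsch theorem. What we
contribute is the cup product map \eqref{phi} and the short proof it affords.

Section 2 fixes notation and lists the standard facts that we use. Section 3
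contains the main argument. In Section 4 we read off the formulas for unions
and complements, including Theorems \ref{one} and \ref{two}.

\section{Preliminaries}

Let $k$ be any field, and let $X$ be $\PP^n$ or $\A^n$ over an algebraic closure
of $k$. Let $\Aa$ be a finite, nonempty set of proper nonempty subspaces of $X$
defined over $k$, with union $V_\Aa$ and complement $M_\Aa$. The nonempty
intersections of members of $\Aa$, together with $\hat0=X$, are the
\emph{flats}. They form the intersection semilattice $L$, ordered by reverse
inclusion. Put $P=L\setminus\{\hat0\}$ and $d(x)=\dim x$. For $Q\subseteq L$ let
$Q^{\ge j}=\{x\in Q\mid d(x)\ge j\}$, and let $\De(Q)$ be the order complex,
whose simplices are the chains in $Q$. The poset $P_{<x}$ consists of the
members of $P$ that strictly contain $x$.

Fix a prime $\ell$ invertible in $k$. The coefficient ring $\La$, usually
suppressed, is $\Z/\ell^\nu\Z$, $\Z_\ell$ or $\Q_\ell$. Cohomology of varieties
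is \'etale cohomology, and $(j)$ denotes a Tate twist. The Galois group of $k$
acts trivially on the cohomology of order complexes. A tilde means reduced
(co)homology, which for the empty space is $\La$ in degree $-1$.

In the proofs we take $\La=\Z/\ell^\nu\Z$ unless otherwise stated. All our maps
commute with reduction of coefficients, so the other two cases follow by taking
the inverse limit over $\nu$ and tensoring with $\Q_\ell$. (The simplicial
cochain groups are finite, so this limit commutes with their cohomology.)

For a locally closed subset $W$ of a space or variety, $\La_W$ is the constant
sheaf on $W$ extended by zero. If $W'$ is closed in $W$ there is an exact
sequence
\begin{equation}\label{ses}
0\to\La_{W\setminus W'}\to\La_W\to\La_{W'}\to0.
\end{equation}
For varieties $H^*_c(X,\La_W)=H^*_c(W)$, and \eqref{ses} gives the long exact
sequence for compact supports. We use the following textbook facts
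\cite[Chapters III and VI]{Mi}.
\begin{enumerate}
\item[(A)] The hyperplane class $h\in H^2(\PP^n)(1)$ is Galois invariant. On a
subspace $x$ the restrictions of $1,h,\dots,h^{\dim x}$ form, up to twists, a
basis of $H^*(x)$.
\item[(B)] $H^i_c(Y)=0$ for $i>2\dim Y$.
\item[(C)] $H^*(\A^e)$ is $\La$ in degree $0$. The map
$H^*_{\{0\}}(\A^e)\to H^*_c(\A^e)$ from cohomology supported at the origin is
bijective, both sides being $\La(-e)$ in degree $2e$.
\item[(D)] Cup product with a class $\eta\in H^{2j}_c(U)(j)$ gives maps
$$
H^a(U,\cG)(-j)\to H^{a+2j}_c(U,\cG),
$$
which are natural in the sheaf $\cG$ and commute with connecting homomorphisms.
(View an element of $H^a(U,\cG)$ as a morphism $\La\to\cG[a]$ and apply it to
$\eta$.)
\end{enumerate}

\section{The cohomology of projective arrangements}

Call $Z\subseteq L$ \emph{closed} if every flat contained in a member of $Z$
belongs to $Z$. This is a topology on $L$. The closure $\cl x$ of a point $x$
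is the set of flats contained in $x$, and the sets $L^{\ge j}$ are open. Let
$$
\pi\colon X\to L
$$
send a point to the smallest flat containing it, and put $X_Q=\pi^{-1}(Q)$. For
closed $Z$ the set $X_Z$ is the union of the flats in $Z$; thus
$X_{\cl x}=x$ and $X_P=V_\Aa$. Hence $\pi$ is continuous for the Zariski
topology. It therefore defines an exact functor $\pi^*$ from sheaves on $L$ to
\'etale sheaves on $X$, with $\pi^*\La_Q=\La_{X_Q}$ for locally closed $Q$, and
pull-back maps in cohomology.

By a \emph{cohomological functor} we mean a sequence of functors on sheaves of
$\La$-modules on $L$ which takes short exact sequences naturally to long exact
sequences. Morphisms of such functors are required to commute with the
connecting homomorphisms.

\begin{Lem}\label{five}
If a morphism of cohomological functors is bijective on $\La_{\cl x}$ for every
flat $x$, then it is bijective on $\La_Q$ for every locally closed
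$Q\subseteq L$.
\end{Lem}

\begin{proof}
Call $Q$ good if the morphism is bijective on $\La_Q$. By the five lemma, if two
of the three sets in \eqref{ses} are good then so is the third. Removing closed
points one at a time, we see that $Q$ is good if all its points are. By
induction on $d(x)$, then, $\cl x\setminus\{x\}$ is good, and since $\cl x$ is
good so is $\{x\}$.
\end{proof}

The first application recovers the classical comparison of a finite space with
its order complex \cite{Mc}.

\begin{Lem}\label{order}
\leavevmode
\begin{enumerate}
\item $H^a(L^{\ge j},\La_{\cl x})$ is $\La$, generated by the constant section
$1$, if $a=0$ and $d(x)\ge j$. Otherwise it is zero.
\item For closed sets $Y\subseteq Z\subseteq L$ there is a canonical isomorphism
$$
H^*(L^{\ge j},\La_{Z\setminus Y})\cong H^*(\De(Z^{\ge j}),\De(Y^{\ge j})).
$$
\end{enumerate}
\end{Lem}

\begin{proof}
Every open set that meets $\cl x$ contains $x$. So the sections of $\La_{\cl x}$
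over an open set are $\La$ or $0$, according as the set contains $x$ or not.
This sheaf is therefore flasque, and (i) follows.

Let $\mu\colon\De(L^{\ge j})\to L^{\ge j}$ send the interior of each simplex to
the largest subspace in the corresponding chain. For closed $Z$ the preimage of
$Z^{\ge j}$ is $\De(Z^{\ge j})$, so $\mu$ is continuous. The pull-back
$H^*(L^{\ge j},\cF)\to H^*(\De(L^{\ge j}),\mu^*\cF)$ is bijective for
$\cF=\La_{\cl x}$ by (i), because $\De(\cl x^{\ge j})$ is a cone with apex $x$
if $d(x)\ge j$ and is empty otherwise. Lemma \ref{five} with $Q=Z\setminus Y$
gives (ii).
\end{proof}

The second application is the main result.

\begin{Thm}\label{main}
Let $X=\PP^n$ and let $Y\subseteq Z\subseteq L$ be closed. There is a canonical
Galois-equivariant isomorphism
$$
H^i_c(X_Z\setminus X_Y)\cong\bigoplus_{j=0}^n
H^{i-2j}(\De(Z^{\ge j}),\De(Y^{\ge j}))(-j).
$$
\end{Thm}

\begin{proof}
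Let $U_j=\pi^{-1}(L^{\ge j})$. Its complement is the union of the flats of
dimension less than $j$, and by (B) has no cohomology in degrees $2j-1$ and
$2j$. Hence $H^{2j}_c(U_j)\to H^{2j}(X)$ is bijective, and $h^j$ lifts to a
unique class $\eta_j\in H^{2j}_c(U_j)(j)$. For a sheaf $\cF$ on $L$ let
$\varphi_j$ be the composite
\begin{equation}\label{phi}
\begin{split}
H^{i-2j}(L^{\ge j},\cF)(-j)
&\xrightarrow{\ \pi^*\ }H^{i-2j}(U_j,\pi^*\cF)(-j)\\
&\xrightarrow{\ \cup\,\eta_j\ }H^i_c(U_j,\pi^*\cF)
\longrightarrow H^i(X,\pi^*\cF),
\end{split}
\end{equation}
the last map being extension by zero. By (D) the sum of the $\varphi_j$ is a
morphism of cohomological functors
$$
\varphi\colon\bigoplus_{j=0}^nH^{*-2j}(L^{\ge j},\cF)(-j)
\longrightarrow H^*(X,\pi^*\cF).
$$

Take $\cF=\La_{\cl x}$. The target is $H^*(x)$. By Lemma \ref{order}(i) the
source has, up to twists, a basis consisting of one section $1$ for each
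$j\le d(x)$. For the constant sheaf $\La_L$ we have $\varphi_j(1)=h^j$ by the
definition of $\eta_j$. Naturality for $\La_L\to\La_{\cl x}$ then shows that our
basis goes to the classes $h^j|_x$, $j\le d(x)$, which form a basis by (A).

By Lemma \ref{five}, $\varphi$ is thus bijective for $\cF=\La_{Z\setminus Y}$.
Its target is then $H^*_c(X_Z\setminus X_Y)$, and its source is given by Lemma
\ref{order}(ii).

Finally, the flats are defined over $k$, so $\pi\circ\sigma=\pi$ for every
$\sigma$ in the Galois group. Classes pulled back by $\pi$ are therefore
invariant. So is $\eta_j$, being the unique lift of an invariant class. Hence
$\varphi$ is equivariant.
\end{proof}

\begin{example}
Let $\Aa$ consist of three lines forming a triangle in $\PP^2$, and take $Z=P$,
$Y=\varnothing$. The complex $\De(P)$ is a hexagon, and $\varphi_0$ identifies
its cohomology with $H^0(V_\Aa)\oplus H^1(V_\Aa)$. Passing to $U_1$ removes the
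three vertices and makes the lines disjoint. Multiplying $\eta_1$ by their three
characteristic functions gives a basis of $H^2(V_\Aa)(1)$.
\end{example}

\section{Unions and complements}

We now derive the formulas of \cite[Theorems 4.8 and 4.9]{BE}. Every isomorphism
in the next two theorems is canonical and Galois-equivariant.

\begin{Thm}\label{union}
\leavevmode
\begin{enumerate}
\item If $\Aa$ is projective, then
$$
H^i(V_\Aa)\cong\bigoplus_{j\ge0}H^{i-2j}(\De(P^{\ge j}))(-j).
$$
\item If $\Aa$ is affine, then
$$
H^i_c(V_\Aa)\cong\bigoplus_{x\in P}\wt H^{i-2d(x)-1}(\De(P_{<x}))(-d(x)).
$$
\item If $\Aa$ is affine, then $H^i(V_\Aa)\cong H^i(\De(P))$.
\item If $\Aa$ is affine and all its members contain the origin, then
$$
\wt H^i(V_\Aa\setminus\{0\})\cong
\bigoplus_{x\in P}\wt H^{i-2d(x)}(\De(P_{<x}))(-d(x)).
$$
\end{enumerate}
\end{Thm}

\begin{proof}
(i) This is Theorem \ref{main} with $Z=P$ and $Y=\varnothing$.

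(ii) Form the projective arrangement consisting of the hyperplane at infinity
$K$ and the closures of the members of $\Aa$. Identifying affine flats with
their closures, its poset of proper flats is $Z=P\sqcup Y$, where $Y=\cl K$.
Theorem \ref{main} applied to this pair computes $H^*_c(V_\Aa)$.

Fix $j$, and let $R$ be $Z^{\ge j}$ with the $j$-dimensional members of $P$
removed. The map $x\mapsto x\cap K$ is an order-preserving retraction of $R$
onto $Y^{\ge j}$, and $x\cap K\subseteq x$. Comparable order-preserving maps are
homotopic \cite[1.3]{Qu}, so the inclusion $\De(Y^{\ge j})\subseteq\De(R)$ is a
homotopy equivalence. A chain of $Z^{\ge j}$ not contained in $R$ consists of a
$j$-dimensional $x\in P$ and an arbitrary, possibly empty, chain of $P_{<x}$.
Thus the cochain complex of $(\De(Z^{\ge j}),\De(R))$ is the direct sum of the
augmented cochain complexes of these $\De(P_{<x})$, shifted by one. We get
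$$
H^a(\De(Z^{\ge j}),\De(Y^{\ge j}))\cong
\bigoplus_{x\in P,\ d(x)=j}\wt H^{a-1}(\De(P_{<x})),
$$
which proves (ii).

(iii) The map $\pi^*\colon H^*(L,\cF)\to H^*(X,\pi^*\cF)$ is bijective for
$\cF=\La_{\cl x}$, by (C) and Lemma \ref{order}(i). By Lemma \ref{five} it is
bijective for $\cF=\La_P$. Now use Lemma \ref{order}(ii) with $j=0$. Equivariance
holds because $\pi\circ\sigma=\pi$.

(iv) The map $H^*_{\{0\}}(X,\pi^*\cF)\to H^*_c(X,\pi^*\cF)$ is bijective for
$\cF=\La_{\cl x}$ by (C), hence for $\cF=\La_P$ by Lemma \ref{five}. That is,
$H^*_{\{0\}}(V_\Aa)\cong H^*_c(V_\Aa)$. The intersection of all members of $\Aa$
is a cone point of $\De(P)$, so $\wt H^*(V_\Aa)=0$ by (iii). The long exact
sequence for supports in $\{0\}$ now gives
$$
\wt H^i(V_\Aa\setminus\{0\})\cong H^{i+1}_{\{0\}}(V_\Aa)\cong H^{i+1}_c(V_\Aa),
$$
and (ii) applies.
\end{proof}

\begin{Thm}\label{compl}
For projective and for affine arrangements, $H^{2n}_c(M_\Aa)\cong\La(-n)$.
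\begin{enumerate}
\item If $\Aa$ is projective, then
\begin{align*}
H^i_c(M_\Aa)&\cong\bigoplus_{j=0}^n\wt H^{i-2j-1}(\De(P^{\ge j}))(-j),\\
\wt H^i(M_\Aa,\Q_\ell)&\cong
\bigoplus_{j=0}^{n-1}\wt H_{2n-i-2j-1}(\De(P^{\ge j}),\Q_\ell)(j-n).
\end{align*}
\item If $\Aa$ is affine, then
\begin{align*}
H^i_c(M_\Aa)&\cong\bigoplus_{x\in P}\wt H^{i-2d(x)-2}(\De(P_{<x}))(-d(x))
\qquad(i\ne2n),\\
\wt H^i(M_\Aa,\Q_\ell)&\cong
\bigoplus_{x\in P}\wt H_{2n-i-2d(x)-2}(\De(P_{<x}),\Q_\ell)(d(x)-n).
\end{align*}
\end{enumerate}
\end{Thm}

\begin{proof}
Since $\dim V_\Aa<n$, the long exact sequence for $V_\Aa\subset X$ and (B) give
$H^{2n}_c(M_\Aa)\cong H^{2n}_c(X)\cong\La(-n)$. In the affine case they also
give, with (C), $H^i_c(M_\Aa)\cong H^{i-1}_c(V_\Aa)$ for $i\ne2n$. So the first
formula of (ii) follows from Theorem \ref{union}(ii). The first formula of (i)
is Theorem \ref{main} with $Z=L$ and $Y=P$, since $\De(L^{\ge j})$ is a cone
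with apex $\hat0$.

The variety $M_\Aa$ is smooth and connected of dimension $n$. By Poincar\'e
duality \cite[VI.11]{Mi}, $H^i(M_\Aa,\Q_\ell)$ is dual to
$H^{2n-i}_c(M_\Aa,\Q_\ell)(n)$, which gives the second formulas for $i\ne0$.
For $i=0$ both sides vanish, the right hand sides because
$\dim\De(P^{\ge j})<n-j$ and $\dim\De(P_{<x})<n-d(x)-1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{one} and \ref{two}]
Take $k=\F_q$ and $\La=\Q_\ell$. The map $F$ acts on cohomology as the geometric
Frobenius element of the Galois group, which is multiplication by $q^j$ on
$\Q_\ell(-j)$. Taking characteristic polynomials in Theorem \ref{union}(i) gives
Theorem \ref{one}. Doing so in Theorem \ref{compl}(ii), and in
$H^{2n}_c(M_\Aa)\cong\Q_\ell(-n)$, gives Theorem \ref{two}.
\end{proof}

\begin{remark}
Our statements differ from the preprint version of \cite{BE} in two points of
bookkeeping. In Theorem \ref{two} the Betti numbers must be reduced and the
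degree $2n$ treated separately, as is done in \cite[Theorem 4.9]{BE}. In the
second formula of Theorem \ref{compl}(i) we have omitted the summand $j=n$,
which is the unreduced group $H^0(M_\Aa,\Q_\ell)$.
\end{remark}

\end{document}
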